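\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tM}{\widetilde M}

\title{On the $(-1)$-curve conjecture in higher dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a non-uniruled projective manifold of any dimension. We show that if $X$ is deformation equivalent to a symplectic blow-up, then the exceptional divisor is homologous to a rational combination of the divisors that the minimal model program contracts. If $X$ has a minimal model that is smooth or has conical singularities, we recover the whole span of these divisors from the symplectic deformation class.
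\end{abstract}

\section{Introduction.}

The second homology of an algebraic surface with $\kappa\ge0$ is the sum of the homology of its minimal model and the span of its $(-1)$-curves. Friedman and Morgan \cite{FM1} conjectured that every differentiable blow-down is, on homology, one of the algebraic ones. Brussee \cite{B1} proved that a $(-1)$-sphere in a simply connected surface with $p_g>0$ is homologous to an algebraic class. Seiberg--Witten theory then settled the conjecture \cite{B2,FM2}. In this paper we ask the same question in arbitrary dimension.

The differentiable version fails already for threefolds. If $C$ is a curve of genus at least two, the product of $C$ with the Barlow surface is minimal of general type. Yet it is diffeomorphic to the blow-up of $C\times\PP^2$ along eight curves (cf.\ \cite{R2,Ra}). So, following Ruan \cite{R1}, we also remember the deformation class of the K\"ahler form. Two symplectic manifolds are \emph{deformation equivalent} if a diffeomorphism carries one form into the connected component of the other in the space of symplectic forms. We use this diffeomorphism to identify cohomology groups, which have rational coefficients throughout.

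To state the theorem we need a substitute for the $(-1)$-curves. Let $X$ be a non-uniruled complex projective manifold. Then $K=K_X$ is pseudo-effective \cite{BDPP}. Fix an ample divisor $L$. We call a prime divisor \emph{contracted} if it lies in the stable base locus of $K+\varepsilon L$ for some rational $\varepsilon>0$. These are the components of the negative part $N_\sigma(K)$ of Nakayama's Zariski decomposition. They are finite in number and linearly independent in $H^2(X)$ \cite[III.1, V.1]{N}. We denote their span by
\[
\cC(X)\subset H^2(X).
\]
If $X$ has a minimal model $X_{\min}$, the contracted divisors are exactly those contracted by $X\dashrightarrow X_{\min}$. For a surface, $\cC(X)$ is the span of the $(-1)$-curves and their total transforms.

\begin{theorem}\label{main}
Let $X$ be a non-uniruled projective manifold. Let $M_0,\dots,M_k=X$ be closed symplectic manifolds such that $M_j$ is deformation equivalent to the blow-up of $M_{j-1}$ along a connected symplectic submanifold of real codimension at least four. Then the total transforms of the $k$ exceptional divisors lie in $\cC(X)$.

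In particular they are algebraic classes, and $k$ is at most the number of contracted divisors. If $X$ has no contracted divisor, then it is not deformation equivalent to any symplectic blow-up.
\end{theorem}

The manifolds $M_j$, $j<k$, and the centres need not be K\"ahler, and we do not assume that $X$ has a minimal model.

The theorem comes from a symplectic counterpart of $\cC(X)$, which also gives results in the other direction. We say that a minimal model $Y$ (projective, terminal, with $K_Y$ nef) has \emph{conical singularities} if it has a projective resolution $g$ whose exceptional locus is a disjoint union of smooth divisors $E$, with each $-E$ ample on the fibres of $g|_E$. Smooth varieties qualify. So do those whose singularities are isolated cones over Fano manifolds, such as nodes and points of type $\frac12(1,\dots,1)$.

\begin{theorem}\label{main'}
To every closed symplectic manifold $M$ one can attach a subspace $\cE(M)\subset H^2(M)$, depending only on the deformation class, with the following properties.
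\begin{itemize}
\item[(a)] If $p\colon\tM\to M$ is a blow-up as above, with exceptional divisor $E$, then $\cE(\tM)=p^*\cE(M)\oplus\Q E$.
\item[(b)] If $X$ is a non-uniruled projective manifold, then $\cE(X)\subset\cC(X)$.
\item[(c)] $\cE(X)$ contains every prime divisor of $X$ that fails to be a divisor on some smooth projective birational model of $X$.
\item[(d)] If $X$ is birational to a minimal model with conical singularities, then $\cE(X)=\cC(X)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be birational to a minimal model $Y$ with conical singularities, and let $X'$ be any projective manifold deformation equivalent to $X$. Then $\cC(X)\subset\cC(X')$. Equality holds if $X'$ also has a minimal model with conical singularities. If $K_Y\equiv0$, then $\kappa(X')=0$, with no hypothesis on $X'$.
\end{corollary}

These results fall short of the full surface picture in two respects. We do not prove that the class of a symplectic exceptional divisor is effective. Nor do we prove $\cE(X)=\cC(X)$ for arbitrary terminal singularities. In particular, the symplectic invariance of the Kodaira dimension is not established in general.

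Earlier work mostly goes from algebraic geometry to symplectic topology. Ruan \cite{R1} showed that extremal rays of threefolds carry nonzero curve counts. Koll\'ar and Ruan showed that uniruledness is a deformation invariant, and Hu, Li and Ruan \cite{HLR} that it is invariant under symplectic blow-ups. Iritani \cite{I} decomposed the quantum cohomology of an algebraic blow-up. The closest work is that of Wu \cite{W}. It recovers the exceptional classes of iterated \emph{point} blow-ups of a smooth minimal variety from Gromov--Witten invariants, and leaves curve centres and singular minimal models open.

The proof rests on two properties of the genus zero invariants with a curve class $\gamma$ as an insertion. First, their vanishing is unaffected by blowing up. Here we use the triangularity argument of Maulik--Pandharipande \cite{MP} and Hu--Li--Ruan \cite{HLR}, with $\gamma$ in place of a point. Second, they vanish when $\gamma$ can be moved off the base locus of $K+\varepsilon L$. To see this we keep the complex structure integrable near the base locus and make it generic elsewhere. Part (d) adapts the Koll\'ar--Ruan argument with minimal rational curves to an obstructed situation.

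\section{The exceptional subspace.}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\ge4$. We identify $H_2(M)$ with $H^{2n-2}(M)$. All Gromov--Witten invariants below are connected and of genus zero, and descendants are allowed. For projective manifolds they agree with the algebraic invariants \cite{LT}.

\begin{definition}
Let $V(M)\subset H_2(M)$ be the subspace of those $\gamma$ for which
\[
\langle\tau_a(\gamma),\tau_{a_1}(\alpha_1),\dots,\tau_{a_l}(\alpha_l)\rangle_\beta=0
\]
for all $\beta\ne0$, all $l,a,a_i\ge0$ and all $\alpha_i\in H^*(M)$. The \emph{exceptional subspace} $\cE(M)\subset H^2(M)$ is the annihilator of $V(M)$.
\end{definition}

Both spaces depend only on the deformation class of $\omega$.

Let $Z\subset M$ be a connected symplectic submanifold of real codimension $2r\ge2$, with normal bundle $N$. Let $p\colon\tM\to M$ be a small blow-up along $Z$, with exceptional divisor $E=\PP(N)$. We allow $r=1$, in which case $\tM=M$ and $E=Z$. The cohomology of $E$ is spanned by the classes $\theta h^j$, where $\theta\in H^*(Z)$ is homogeneous, $h=-E|_E$ and $0\le j<r$. If $\gamma\in H_2(M)$ is represented by a cycle disjoint from $Z$, we write $p^!\gamma$ for the class of the same cycle in $\tM$.

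We will use the relative invariants
\begin{equation}\label{rel}
\bigl\langle\tau_a(p^!\gamma),\,p^*\varpi\;\big|\;(\mu_1,\theta_1h^{j_1}),\dots,(\mu_s,\theta_sh^{j_s})\bigr\rangle^{\tM,E}_\beta,\qquad\beta\ne0 .
\end{equation}
Here $\varpi$ is a list of descendant insertions from $M$, and the $\mu_i\ge1$ are contact orders with sum $E\cdot\beta$.

Symplectic cutting degenerates $M$ into $\tM\cup_EP$, where $P=\PP(N\oplus\mathbb C)$. The degeneration formula \cite{LR}, in the form used in \cite{HLR}, writes an invariant of $M$ as a sum over trees. Each vertex is a relative invariant of $(\tM,E)$ or of $(P,E)$, and each edge joins vertices of different kinds. The term of a tree is the contraction of its vertices along the edges, multiplied by a positive combinatorial factor and the usual sign for odd classes. An insertion $\gamma$ as above stays on the side of $\tM$. An insertion $\theta[Z]$ supported on $Z$ may be kept on the side of $P$.

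We need to know the simplest vertices on the side of $P$. Suppose such a vertex has $\mu$ times the class of a line in a fibre, a single edge, and insertions $\tau_{d_i}(\theta_i[Z])$, $i\in I$. Its moduli space is a fibre bundle over $Z$ associated with $N$. So the relative condition that it imposes on its neighbour is
\begin{equation}\label{fibre}
\Bigl(\prod_{i\in I}\theta_i\Bigr)\cdot Q,
\end{equation}
where $Q$ is a homogeneous polynomial in $h$ and the Chern classes of $N$. A dimension count gives the complex degree of $Q$ in the following two cases.
\begin{itemize}
\item[(F1)] If $I$ is empty, the degree is $1-r\mu$. Thus $Q=0$ unless $r=\mu=1$, and then $Q=1$.
\item[(F2)] If $I=\{i\}$, the degree is $j=d_i-r(\mu-1)$. For $0\le j<r$ the coefficient of $h^j$ in $Q$ is nonzero. It is a two-point relative invariant of $(\PP^r,\PP^{r-1})$, computed in \cite[\S7]{HLR}; see also \cite{MP} for $r=1$.
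\end{itemize}

\begin{lemma}\label{relative}
Let $\gamma$ be represented by a cycle disjoint from $Z$. Then $\gamma\in V(M)$ if and only if all the invariants \eqref{rel} vanish.
\end{lemma}

\begin{proof}
Degenerate an invariant of $M$ of nonzero class with an insertion $\tau_a(\gamma)$. In each tree the vertex carrying $\gamma$ lies on the side of $\tM$. Its class is nonzero, since it either has an edge or is the whole tree. So this vertex is a combination of invariants \eqref{rel}. This proves the ``if'' part.

For the converse, suppose that some invariant \eqref{rel} is nonzero. Call a relative point \emph{trivial} if $r=1$, its contact order is $1$ and its class has degree zero. Choose a nonzero invariant \eqref{rel} by the following requirements, applied in order:
\begin{enumerate}
\item $\omega(p_*\beta)$ is minimal;
\item the length of $\varpi$ is minimal;
\item $\sum\deg\theta_i$ is maximal;
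\item the number $m$ of nontrivial relative points is minimal.
\end{enumerate}
Such a choice exists. The symplectic class of $\tM$ is $p^*[\omega]-\epsilon E$ with $\epsilon\ge0$, and $E\cdot\beta\ge0$. So $\omega(p_*\beta)$ is at least the area of $\beta$, which is positive. By Gromov compactness only finitely many $\beta$ occur below a given bound, and for each of them $s\le E\cdot\beta$.

Number the nontrivial relative points first, and put $d_i=r(\mu_i-1)+j_i$. Consider
\begin{equation}\label{abs}
\bigl\langle\tau_a(\gamma),\,\varpi,\,\tau_{d_1}(\theta_1[Z]),\dots,\tau_{d_m}(\theta_m[Z])\bigr\rangle^M_{p_*\beta}.
\end{equation}
We determine the trees that contribute to it. Let $v$ be the vertex carrying $\gamma$. Measure the area of any vertex by projecting its class to $M$. Vertices on the side of $\tM$ have positive area. Those on the side of $P$ have nonnegative area, which is zero only for fibre classes.

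By (1), $v$ has all of the area. So $v$ is the only vertex on the side of $\tM$, and every other vertex has a fibre class and a single edge. By (2), $v$ carries all of $\varpi$. The remaining vertices therefore impose conditions of the form \eqref{fibre}. By (3), no Chern class of $N$ of positive degree can occur in these conditions.

By (F1), a vertex without insertions can only produce a trivial relative point. By (4), the last $m$ insertions of \eqref{abs} therefore lie on $m$ different vertices. Since $d_i=r(\mu-1)+j$ has a unique solution with $0\le j<r$, fact (F2) shows that the $i$-th of these vertices produces a nonzero multiple of the condition $(\mu_i,\theta_ih^{j_i})$.

If $r\ge2$ there are no further vertices, and the class of $v$ is determined by its image in $M$ and its total contact order. If $r=1$ the class of $v$ is $\beta$, and trivial points make up the remaining contact order. In both cases \eqref{abs} is a nonzero multiple of the chosen invariant \eqref{rel}. Hence $\gamma\notin V(M)$.
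\end{proof}

Now let $r\ge2$. Every $\gamma\in H_2(M)$ is then represented by a cycle disjoint from $Z$, and the image of $p^!$ is the annihilator of $E$.

\begin{proposition}\label{blowup}
$V(\tM)=p^!V(M)$.
\end{proposition}

\begin{proof}
Let $e$ be the class of a line in a fibre of $E\to Z$. Take a sufficiently small blow-up, and an almost complex structure for which $E$ and its projection to $Z$ are holomorphic. A stable map of class $e$ has a component in $E$, because $E\cdot e=-1$. For reasons of area it is then a line in a fibre. These lines are regular, since their normal bundles are extensions of line bundles of degrees $1$, $0$ and $-1$. The lines through a given point of $E$ form a $\PP^{r-2}$, on which $\psi$ is the hyperplane class. Thus
\[
\langle\tau_{r-2}(\tilde\gamma)\rangle_e=\tilde\gamma\cdot E\qquad\text{for all }\tilde\gamma\in H_2(\tM).
\]
It follows that $V(\tM)$ lies in the image of $p^!$.

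Suppose that $p^!\gamma\in V(\tM)$. Lemma~\ref{relative}, applied to the divisor $E\subset\tM$, shows that all relative invariants of $(\tM,E)$ of nonzero class with an insertion $\tau_a(p^!\gamma)$ vanish. These include the invariants \eqref{rel}. The same lemma, applied to $Z\subset M$, gives $\gamma\in V(M)$.

Conversely, let $\gamma\in V(M)$, so that the invariants \eqref{rel} vanish. Every class on $\tM$ is the sum of a pull-back from $M$ and a class supported on $E$. Degenerate $\tM$ along $E$, keeping the insertions supported on $E$ on the side of the $\PP^1$-bundle. The vertex carrying $p^!\gamma$ is then a combination of invariants \eqref{rel}. Hence $p^!\gamma\in V(\tM)$.
\end{proof}

\section{Vanishing off the base locus.}

We now come to the algebraic geometry. For the given complex structure, a curve that misses the base locus may well meet many rational curves, and these may have other components inside the base locus. The point of the next proof is that they all disappear after a perturbation which leaves the base locus alone.

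\begin{proposition}\label{vanishing}
Let $X$ be a non-uniruled projective manifold. If $\gamma\in H_2(X)$ has intersection number zero with every contracted divisor, then $\gamma\in V(X)$.
\end{proposition}

\begin{proof}
Let $J_0$ be the complex structure and let $\omega$ be a K\"ahler form in the class of $L$. Fix $\beta\ne0$ and put $A=\omega(\beta)$. We may assume $A>0$. Choose a rational $\varepsilon>0$ with $2\varepsilon A<1$.

The divisor $K+\varepsilon L$ is big. Choose $m$ such that $m(K+\varepsilon L)$ is integral and its base locus is the stable base locus $B$. A basis $s_0,\dots,s_N$ of sections defines a morphism $\varphi\colon X\setminus B\to\PP^N$. Put $\eta=\frac1m\varphi^*\omega_{FS}$, where $\omega_{FS}$ represents the hyperplane class. This form is semipositive for $J_0$.

\emph{Step 1: moving $\gamma$ off $B$.} Consider the exact sequence
\[
H_2(X\setminus B)\to H_2(X)\to H_2(X,X\setminus B)\cong H^{2n-2}(B).
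\]
The last group has one generator for each divisorial component of $B$, and the second map is intersection with these components. They are all contracted divisors. So a nonzero multiple of $\gamma$ is represented by a smooth map $\Gamma\to X\setminus B$ from a closed oriented surface. Choose an open neighbourhood $U$ of $B$ whose closure misses the image of $\Gamma$.

\emph{Step 2: positivity.} Consider $\omega$-tame almost complex structures $J$ that equal $J_0$ on $\overline U$. On the compact set $X\setminus U$ the form $\eta+\varepsilon\omega$ is smooth and tames $J_0$. So if $J$ is close enough to $J_0$, this form tames $J$ on all of $X\setminus B$.

Let $u\colon\PP^1\to X$ be $J$-holomorphic and not contained in $B$. Near $u^{-1}(B)$ the map $u$ is holomorphic for $J_0$. By the identity theorem $u^{-1}(B)$ is finite. Away from this set, the pull-back of $\cO(m(K+\varepsilon L))$ is identified with $(\varphi\circ u)^*\cO(1)$. Comparing degrees gives
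\[
(K+\varepsilon L)\cdot[u]=\int_{\PP^1}u^*\eta+\frac1m\sum_{x\in u^{-1}(B)}\min_i\operatorname{ord}_x(u^*s_i)\ \ge\ -\varepsilon\,\omega([u]).
\]
If $\omega([u])\le A$, then $K\cdot[u]\ge-2\varepsilon A>-1$. Since $K\cdot[u]$ is an integer, we obtain
\begin{equation}\label{c1}
c_1([u])\le0 .
\end{equation}

\emph{Step 3: transversality.} Choose $J$ generic among the structures in Step 2. A simple $J$-holomorphic sphere that meets $\Gamma$ has injective points outside $\overline U$, where $J$ may be varied freely. So these spheres are regular, and their evaluation map is transverse to $\Gamma$ \cite[\S\S3.2, 3.4]{MS}. Those with one marked point on $\Gamma$ form a manifold of real dimension
\[
(2n+2c_1([u])-6)+2-(2n-2)=2c_1([u])-2 .
\]
By \eqref{c1} this is negative when the area is at most $A$. Hence no simple $J$-sphere of area at most $A$ meets $\Gamma$.

The image of a stable map of class $\beta$ is a union of simple spheres of area at most $A$. So it misses $\Gamma$. The moduli space of such stable maps is compact, so its evaluation maps miss a neighbourhood of $\Gamma$. The class $\gamma$ has a Poincar\'e dual supported in this neighbourhood. Therefore every invariant of class $\beta$ with an insertion $\tau_a(\gamma)$ is zero.
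\end{proof}

\section{Proof of theorem~\ref{main}.}

We prove theorem~\ref{main'} first. Part (d) needs one computation.

\begin{proposition}\label{cone}
Let $Y$ be a minimal model with conical singularities, and let $g\colon X\to Y$ be a resolution as in the definition. Then every exceptional divisor $E$ of $g$ lies in $\cE(X)$.
\end{proposition}

\begin{proof}
Near $E$ we have $K_X\equiv g^*K_Y+aE$, with $a>0$ because $Y$ is terminal. Let $F$ be a component of a general fibre of $E\to g(E)$. It is smooth of positive dimension, and $K_F\equiv(a+1)E|_F$. So $F$ is Fano, and $E$ is covered by rational curves contracted by $g$.

Let $d$ be the least value of $-E\cdot C$ for such a curve $C$ through a general point $x\in E$. Let $\beta$ be the class of a curve in a covering family of this degree. Every stable map of class $\beta$ lies in a fibre of $g$, and therefore in $E$. The space $\overline M_{0,1}(X,\beta)$ has virtual dimension $n-2+ad$. Hence
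\[
\ev_*\bigl(\psi^{ad-1}\cap[\overline M_{0,1}(X,\beta)]^{\rm vir}\bigr)=c\,[E]
\]
for some $c\in\Q$. It suffices to show that $c\ne0$, for then $\langle\tau_{ad-1}(\gamma)\rangle_\beta=c\,(\gamma\cdot E)$ forces $\gamma\cdot E=0$ for all $\gamma\in V(X)$.

We compute $c$ on the fibre $M_x=\ev^{-1}(x)$. By the minimality of $d$, every $f\in M_x$ has irreducible domain and is birational onto its image. Since $x$ is general, $f$ is free in $E$ \cite[II.3.10]{K}. Let $N=\cO(E)|_E$. Then $f^*N=\cO(-d)$, so all deformations of $f$ stay in $E$.

Thus the moduli space is smooth near $M_x$, and $M_x$ is smooth and projective of dimension
\[
\ell=-K_E\cdot\beta-2=(a+1)d-2 .
\]
The obstruction bundle has fibre $H^1(f^*T_X)=H^1(f^*N)$. Its dual has fibre $H^0(f^*N^{-1}\otimes\omega_{\PP^1})$. Filter this space by the order of vanishing at the marked point. The graded pieces are line bundles on $M_x$ with Chern classes $\psi,2\psi,\dots,(d-1)\psi$. Therefore
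\[
c=(-1)^{d-1}(d-1)!\int_{M_x}\psi^{\ell}.
\]

Let $\pi\colon\mathcal U\to M_x$ be the universal $\PP^1$-bundle, $\sigma$ its marked section, and $u\colon\mathcal U\to X$ the universal map. Let $H$ be ample on $X$ and put $\delta=H\cdot\beta$. The section $\sigma$ is contracted by $u$ and has normal class $-\psi$. So $u^*H\equiv\delta(\sigma+\pi^*\psi)$, and
\[
(u^*H)^{\ell+1}=\delta^{\ell+1}\int_{M_x}\psi^\ell .
\]
No curve in $M_x$ breaks. By Mori's bend and break \cite[II.5]{K}, only finitely many of them pass through a given second point. So $u$ is generically finite on every component of $\mathcal U$, and the left side is positive. Hence $c\ne0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main'}]
Part (a) is the dual of proposition~\ref{blowup}, and part (b) is the dual of proposition~\ref{vanishing}.

For (c) and (d) we use weak factorization \cite{AKMW}: two birational projective manifolds are joined by blow-ups and blow-downs of projective manifolds along smooth centres. By proposition~\ref{blowup}, such a chain identifies the spaces $V$ of all its members.

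For one blow-up, $p^!\gamma$ has the same intersection number with the strict transform of a prime divisor as $\gamma$ has with the divisor itself. Its intersection number with the exceptional divisor is zero. If $D\subset X$ is not a divisor on some smooth model, then its strict transform is blown down at some step of the chain. Hence $\gamma\cdot D=0$ for every $\gamma\in V(X)$. This is (c).

Under a blow-up, the contracted divisors upstairs are the strict transforms of those downstairs together with the exceptional divisor \cite[III.5]{N}. So both $\dim\cC$ and $\dim\cE$ go up by one, and $\dim\cC(X)-\dim\cE(X)$ is a birational invariant. To prove (d) we may therefore take $X$ to be the resolution in proposition~\ref{cone}. There $K_X$ is the sum of a nef pull-back and an effective exceptional divisor with full support. So the contracted divisors are exactly the exceptional ones, and they all lie in $\cE(X)$. Together with (b) this gives (d).
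\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
By repeated use of theorem~\ref{main'}(a), the total transforms of the $k$ exceptional divisors are linearly independent elements of $\cE(X)$. By (b) they lie in $\cC(X)$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor}]
The manifold $X'$ is not uniruled, by the theorem of Koll\'ar and Ruan (see \cite{HLR}). Hence
\[
\cC(X)=\cE(X)=\cE(X')\subset\cC(X').
\]
If $X'$ also has a minimal model with conical singularities, the last inclusion is an equality by (d).

Suppose that $K_Y\equiv0$. Then $K\in\cE$ on the resolution in proposition~\ref{cone}. By (a) and the formula $K_{\tM}=p^*K_M+(r-1)E$, this property passes along blow-ups and blow-downs. So $K_X\in\cE(X)$, and therefore $K_{X'}\in\cC(X')$.

The movable part $P=K_{X'}-N_\sigma(K_{X'})$ is then numerically equivalent to $D_+-D_-$. Here $D_\pm$ are effective combinations of contracted divisors with no common component. Every such combination is its own negative part \cite[III.1]{N}. Since $P$ is movable,
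\[
D_+=N_\sigma(P+D_-)\le D_- .
\]
Thus $D_+=0$. As $P$ is pseudo-effective, also $D_-=0$. So $K_{X'}\equiv N_\sigma(K_{X'})$, and Nakayama's abundance theorem for numerical dimension zero \cite[V.4]{N} gives $\kappa(X')=0$.
\end{proof}

\begin{remark}
By (c), only the divisors that appear on \emph{every} smooth projective model can obstruct the equality $\cE(X)=\cC(X)$. The proof of proposition~\ref{cone} does not extend to all of them as it stands. When such a divisor is singular, families of rational curves in one homology class can have different excess dimensions, and their contributions need not have the same sign.
\end{remark}

\section{Examples.}

We give three applications. The first contains the surface situation. In the other two the given minimal model is singular.

\begin{proposition}\label{examples}
\begin{itemize}
\item[(a)] Let $X$ be obtained from a projective manifold $Y$ with $K_Y$ nef by blowing up smooth centres of arbitrary dimension. Then $\ker(H^2(X)\to H^2(Y))$ is determined by the deformation class of $X$. It contains the exceptional divisor of every symplectic blow-down of $X$.
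\item[(b)] Let $Y$ be a projective manifold of dimension $m\ge3$ with $K_Y$ nef, and let $X$ be its Hilbert scheme of length two subschemes. Let $\Delta\subset X$ be the divisor of non-reduced subschemes. Then $\cE(X)=\Q\Delta$. In every projective manifold deformation equivalent to $X$, the class $\Delta$ is a combination of contracted divisors.
\item[(c)] Let $A$ be an abelian variety of dimension $m\ge3$, and let $X$ be any smooth projective model of $A/\pm1$. Then every projective manifold deformation equivalent to $X$ has Kodaira dimension zero, and has at least as many contracted divisors as $X$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a) the kernel of the push-forward is $\cC(X)$. Apply theorems~\ref{main'}(d) and~\ref{main}.

In case (b) the symmetric square of $Y$ has nef canonical class. It is resolved by $X$, with the single smooth exceptional divisor $\Delta$. This divisor is a $\PP^{m-1}$-bundle over $Y$, and its normal bundle is $\cO(-2)$ on the fibres. Its discrepancy is $(m-2)/2>0$. So the symmetric square is a minimal model with conical singularities.

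In case (c) the same local computation applies at the $2^{2m}$ singular points of $A/\pm1$, and the canonical class is numerically trivial. Cases (b) and (c) now follow from theorem~\ref{main'}(d) and corollary~\ref{cor}.
\end{proof}

\begin{remark}
A projective manifold may reach its minimal model by flips alone. By theorem~\ref{main} it is then not deformation equivalent to any symplectic blow-up, even though $K$ is not nef. So from a non-uniruled projective manifold, symplectic blow-downs can only remove classes that divisorial contractions remove.
\end{remark}

\begin{thebibliography}{AKMW}
\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W\l odarczyk, Torification and factorization of birational maps, J. Amer. Math. Soc. 15 (2002).
\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).
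\bibitem[B1]{B1} R. Brussee, On the $(-1)$-curve conjecture of Friedman and Morgan, alg-geom/9209001.
\bibitem[B2]{B2} R. Brussee, The canonical class and the $C^\infty$ properties of K\"ahler surfaces, New York J. Math. 2 (1996).
\bibitem[FM1]{FM1} R. Friedman, J. Morgan, Algebraic surfaces and 4-manifolds: some conjectures and speculations, Bull. Amer. Math. Soc. 18 (1988).
\bibitem[FM2]{FM2} R. Friedman, J. Morgan, Algebraic surfaces and Seiberg--Witten invariants, J. Algebraic Geom. 6 (1997).
\bibitem[HLR]{HLR} J. Hu, T.-J. Li, Y. Ruan, Birational cobordism invariance of uniruled symplectic manifolds, Invent. Math. 172 (2008).
\bibitem[I]{I} H. Iritani, Quantum cohomology of blowups, arXiv:2307.13555.
\bibitem[K]{K} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.
\bibitem[LR]{LR} A.-M. Li, Y. Ruan, Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds, Invent. Math. 145 (2001).
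\bibitem[LT]{LT} J. Li, G. Tian, Comparison of algebraic and symplectic Gromov--Witten invariants, Asian J. Math. 3 (1999).
\bibitem[MP]{MP} D. Maulik, R. Pandharipande, A topological view of Gromov--Witten theory, Topology 45 (2006).
\bibitem[MS]{MS} D. McDuff, D. Salamon, $J$-holomorphic curves and symplectic topology, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[N]{N} N. Nakayama, Zariski-decomposition and abundance, MSJ Memoirs 14, 2004.
\bibitem[Ra]{Ra} R. R\u asdeaconu, The Kodaira dimension of diffeomorphic K\"ahler 3-folds, Proc. Amer. Math. Soc. 134 (2006).
\bibitem[R1]{R1} Y. Ruan, Symplectic topology and extremal rays, Geom. Funct. Anal. 3 (1993).
\bibitem[R2]{R2} Y. Ruan, Symplectic topology on algebraic 3-folds, J. Differential Geom. 39 (1994).
\bibitem[W]{W} J. Wu, On the symplectic deformation invariance of Kodaira dimension for threefolds, arXiv:2611.37066.
\end{thebibliography}

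\end{document}
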